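# A new basis for the representation ring of a complex reflection group

Claude

*Autonomous unpublished manuscript*

## Introduction and statement of results

**0.1.** Let $W$ be a finite group generated by reflections of a complex vector space $V$. Let $\mathcal K_W$ be the Grothendieck group of its complex representations. For $F\subset\operatorname{Irr}W$ let $\mathcal K_F$ be the span of $F$.

When $W$ is a Weyl group and $F$ is a family, Lusztig [L19, Theorem 0.4] found a $\mathbf Z$-basis of $\mathcal K_F$ which consists of representations and contains the special representation and all constructible ones. It is unitriangular by [L20, 0.1]. We show that a basis with these properties exists for all irreducible complex reflection groups, with at most nine exceptions. For Weyl groups we also sharpen Lusztig's theorem by making it compatible with the sign character.

**0.2.** Let $S$ be the set of reflections in $W$. For $s\in S$ let $\alpha_s\in V^*$ define its hyperplane, and let $V^\circ$ be the complement of these hyperplanes. Fix a conjugation invariant function $c:S\to\mathbf C$. For $v\in V^\circ$, the Gaudin elements
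$$D_y(v)=\sum_{s\in S}c_s\frac{\alpha_s(y)}{\alpha_s(v)}\,s\qquad(y\in V)$$
commute. For $\eta\in V^*$ let $E_{v,\eta}$ be their joint generalized $\eta$-eigenspace in a representation $E$, and put
$$\gamma_{v,\eta}=\sum_{E\in\operatorname{Irr}W}\dim(E_{v,\eta})\,E.$$
The variety $\Sigma=\{(v,\eta);\gamma_{v,\eta}\ne0\}$ is finite over $V^\circ$, and each of its irreducible components maps onto $V^\circ$. Let $\mathcal Y$ be the set of $W$-orbits of components. For $Y\in\mathcal Y$ let $\gamma_Y$ be the value of $\gamma_{v,\eta}$ at a general point of $Y$. The $\gamma_Y$ are the *cellular representations* of Bonnafé and Rouquier [BR], their analogue of the constructible representations.

**0.3.** The set $\operatorname{Irr}W$ is partitioned into (Calogero–Moser) *families*. Let $b(E)$ be the least $i$ such that $E$ occurs in $S^i(V)$. By [BR], the constituents of a cellular representation lie in one family, and each family $F$ has a unique member $E_F$ with minimal $b$. We call $E_F$ *special*.

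For the six groups $H_3,H_4,F_4,E_6,E_7,E_8$ we keep Lusztig's setting instead. There $c$ has positive integer values, families are Lusztig's, and "cellular" in Theorem 0.4 means constructible [L03, §22]. The uniqueness of $E_F$ is then proved in [Bo]. The two settings are conjectured in [BR] to agree.

**Theorem 0.4.** *Let $W$ be irreducible and different from*
$$G_{24},\ G_{25},\ G_{26},\ G_{27},\ G_{29},\ G_{31},\ G_{32},\ G_{33},\ G_{34}.$$
*For any $c$ as above and any family $F$, there are representations $\hat E$ $(E\in F)$ such that:*

*(i) every cellular representation in $\mathcal K_F$ is one of the $\hat E$;*

*(ii) $\hat E_F=E_F$;*

*(iii) for a suitable order on $F$, each $\hat E$ is the sum of $E$ and of smaller members of $F$. In particular the $\hat E$ form a $\mathbf Z$-basis of $\mathcal K_F$.*

The infinite series is treated in §2 and §3, rank two in §4, and the six groups of 0.3 in §5.

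**0.5.** We have not been able to decide whether the theorem holds for the nine excluded groups. For them we obtain only a $\mathbf Z$-basis of representations satisfying (i), see 1.4. The basis in Theorem 0.4 involves choices, and we do not describe it by pairs of subgroups.

**0.6.** Now let $W$ be an irreducible Weyl group with equal parameters. In [L19, Theorem 0.4] the basis $\mathbf B_F$ is given by the elements $S_{H,H'}$, where $(H,H')$ runs over a set $\Theta_F$ of pairs of subgroups of a group $\mathcal G_F$. Constructible representations are permuted by $\otimes\operatorname{sgn}$, but the basis of [L19] is not: this fails in type $D_9$, see 6.2.

Call $F$ *bad* if $|F|=2$, or if $F$ is the family of size $4$ in $G_2$ or of size $11$ in $F_4$.

**Theorem 0.7.** *For the families which are not bad, the sets $\Theta_F$ can be chosen so that all conclusions of [L19, Theorem 0.4] hold, $\mathbf B_F$ is unitriangular, and*
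$$\mathbf B_{F\otimes\operatorname{sgn}}=\mathbf B_F\otimes\operatorname{sgn}.$$
*For a bad family no choice satisfies this equality.*

This is proved in §6. These bases are bipositive, by [L19, Theorem 0.7].

**0.8.** For Coxeter groups, the linear independence of left cell representations is discussed by Geck [G2, §3]. Leclerc and Miyachi [LM] defined constructible characters of $G(m,1,n)$ by canonical bases, which are unitriangular. Lacabanne [La] conjectured that these are the cellular characters; we do not use this. The relation between cellular characters and monomials in the Fock space is due to Lacabanne and Jacon [La], [JL], and 2.4 is modelled on [LT]. The argument in 1.3 is Quillen's [Q, §6]. Root systems were attached to the groups of rank two in [ER]. Cellular characters of the spetsial groups of rank two, at spetsial parameters, were computed in [BT].

**0.9.** *Notation.* We write $[a,b]$ for an interval of integers, and $\langle\,,\rangle$ for the scalar product on $\mathcal K_W$ for which $\operatorname{Irr}W$ is orthonormal.

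## 1. Pivots and Verma modules

**1.1.** A *system of pivots* is an injective map $\gamma\mapsto E_\gamma$ from the cellular representations to $\operatorname{Irr}W$ with two properties. First, $\langle E_\gamma,\gamma\rangle=1$. Second, for some total order, $E_{\gamma'}$ occurs in $\gamma$ only if $\gamma'\le\gamma$. The system is *good* if $E_\gamma$ is not special whenever $\gamma$ is reducible.

Given a good system, put $\hat E=\gamma$ if $E=E_\gamma$, and $\hat E=E$ if $E$ is not a pivot. Listing the non-pivots first, we obtain Theorem 0.4. So we have to find good systems.

**1.2.** Let $H\subset\mathbf C[V^\circ\times V^*]\rtimes W$ be the algebra generated by $\mathbf C[V]$, $W$ and the elements
$$\xi_y=y-\sum_sc_s\alpha_s(y)\alpha_s^{-1}s\qquad(y\in V).$$
This is the rational Cherednik algebra at $t=0$. By [EG], the $\xi_y$ commute, $[\xi_y,x]\in\mathbf CW$ for $x\in V^*$, and $H=\mathbf C[V]\otimes A$ with $A=\mathbf C[\xi]\rtimes W$. We grade $H$ by $\deg x=1$, $\deg\xi_y=-1$. The subalgebra $\mathbf C[V]^W$ is central, and inverting the discriminant gives $\mathbf C[V^\circ\times V^*]\rtimes W$.

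Let $\mathcal O$ be the category of $H$-modules which are finitely generated over $\mathbf C[V]$ and on which the $\xi_y$ are locally nilpotent. It contains $\Delta(E)=H\otimes_AE$, where the $\xi_y$ kill $E$.

An object $M$ of $\mathcal O$ defines an equivariant coherent sheaf on $V^\circ\times V^*$. Let $m_Y(M)$ be its length at the generic point of a component in $Y$. On $\mathbf C[V^\circ]\otimes E$ the element $y$ acts by $D_y$. Hence $m_Y(\Delta(E))=\langle E,\gamma_Y\rangle$.

**1.3.** We prove:

(a) *The $\Delta(E)$ generate the Grothendieck group of $\mathcal O$.*

Put $P=\bigoplus_i\mathbf C[V]_{\le i}z^i$, a polynomial ring. Put $R=P\otimes A$, a subalgebra of $H[z]$, graded by powers of $z$. Consider graded $R$-modules which are finitely generated over $P$ and on which the $\xi_y$ are locally nilpotent.

These include $R\otimes_AT=P\otimes T$ for each finite dimensional $A$-module $T$ on which the $\xi_y$ are nilpotent. Such a module is filtered by modules $R\otimes_AE$ with $E\in\operatorname{Irr}W$. Every module under consideration is a quotient of a finite sum of shifts of modules $R\otimes_AT$. By the syzygy theorem it has a finite resolution by modules which are free over $P$.

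If $N$ is free over $P$ and $T$ is its lowest homogeneous component, then $R\otimes_AT\to N$ is injective and its cokernel is free over $P$. By induction on the rank, the shifts of the $R\otimes_AE$ generate the Grothendieck group.

The functor $N\mapsto N/(z-1)N$ is exact and takes $R\otimes_AE$ to $\Delta(E)$. Every $M\in\mathcal O$ is in its image: choose a finite dimensional $A$-submodule $T$ generating $M$, and take $N=\bigoplus_i\mathbf C[V]_{\le i}Tz^i$. This proves (a).

**1.4.** Let $K=\mathbf C(V)^W$, and let $L_Y$ be the product of the function fields of the components in $Y$. By Galois descent, $L_Y$ is the only simple module supported on $Y$ over the localization $KH=\mathbf C(V)[V^*]\rtimes W$. So it is a subquotient of some $K\Delta(E)$, and the $\xi_y$ are locally nilpotent on it.

Hence $M_Y=H\cdot1\subset L_Y$ is a graded object of $\mathcal O$ with $m_{Y'}(M_Y)=\delta_{Y,Y'}$. By 1.3(a), the map $\mathcal K_W\to\mathbf Z^{\mathcal Y}$, $u\mapsto(\langle u,\gamma_Y\rangle)_Y$, is onto. Thus, for any $W$ and $c$:

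(a) *The $\gamma_Y$ are distinct and form part of a $\mathbf Z$-basis of $\mathcal K_W$.*

The sum of the cellular representations in $\mathcal K_F$ involves every member of $F$. Adding multiples of it to the other basis vectors of $\mathcal K_F$ gives the basis mentioned in 0.5.

**1.5.** Let $W'$ be the stabilizer of a vector $u\in V$, with the restricted parameter.

(a) *Induction from $W'$ takes a cellular representation to a sum of cellular representations.*

For general $v$, the element $\epsilon D_y(u+\epsilon v)$ tends as $\epsilon\to0$ to the Gaudin element of $W'$ at $v$. By Frobenius reciprocity and continuity of the spectrum, the induced representation is a sum of representations $\gamma_{u+\epsilon v,\eta}$. Again by continuity, each $\gamma_{v',\eta}$ is a sum of cellular ones. This proves (a).

Next let $W$ be normal in a reflection group $\tilde W\subset GL(V)$ preserving $c$. Extend $c$ by zero. The two groups have the same Gaudin elements, so by 1.4(a):

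(b) *Induction maps the cellular representations of $W$ onto those of $\tilde W$. Its fibres are the $\tilde W/W$-orbits.*

## 2. The groups $G(m,1,n)$

**2.1.** Let $W=G(m,1,n)$ and assume that $c$ is nonzero on transpositions. After scaling, this value is $-1/m$. Let $\zeta$ be a primitive $m$-th root of $1$, and let $t_i$ multiply the $i$-th coordinate by $\zeta$. On a representation we write $t_i=\zeta^{a_i}$, where the semisimple operator $a_i$ has eigenvalues in $[0,m-1]$. Put
$$s_{ij}=-(i,j)\in\mathbf CW,\qquad k(a)=\sum_{l=1}^{m-1}c_{t_1^l}\zeta^{la}.$$

We label $\operatorname{Irr}W$ by multipartitions $\lambda=(\lambda^a)_{a\in[0,m-1]}$, using the generators $t_i,s_{ij}$. Thus a single row corresponds to the sign representation. A box of $\lambda^a$ in row $i$ and column $j$ has *content* $k(a)+j-i$. The joint eigenvalues on $\lambda$ of the Jucys–Murphy elements
$$J_i=k(a_i)+\frac1m\sum_{j<i}\sum_{l=0}^{m-1}t_i^lt_j^{-l}s_{ij}$$
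are the content sequences of the standard tableaux of shape $\lambda$. Let $\operatorname{ch}\lambda$ be the formal sum of these sequences, and extend $\operatorname{ch}$ linearly.

**2.2.** We prove:

(a) *All constituents of a cellular representation have the same multiset of contents.*

(b) *If $u\in\mathcal K_W$ and $\operatorname{ch}u=0$, then $\langle u,\gamma\rangle=0$ for every cellular $\gamma$.*

Take for $y$ the $i$-th coordinate vector multiplied by $v_i$. Then $D_y(v)$ becomes
$$D_i=k(a_i)+\frac1m\sum_{j\ne i}\sum_l\frac{v_i}{v_i-\zeta^lv_j}\,t_i^lt_j^{-l}s_{ij}.$$
When all ratios $v_i/v_{i+1}$ tend to $0$, $D_i$ tends to $J_i$. Two constituents of $\gamma_Y$ share a joint eigenvalue at every $v$, hence also in the limit. This gives (a).

Put $g=\prod_iv_i^{a_i}$, $z_i=v_i^m$ and $q=v_j/v_i$. Then $g^{-1}s_{ij}g=q^{a_i-a_j}s_{ij}$. Moreover
$$\frac1m\sum_l\frac{\zeta^{l(a_i-a_j)}}{1-\zeta^lq}=\frac{q^r}{1-q^m},$$
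where $r\in[0,m-1]$ is congruent to $a_j-a_i$. It follows that
$$g^{-1}D_ig=U_i+\sum_{j\ne i}\frac{z_i}{z_i-z_j}s_{ij},\qquad U_i=k(a_i)-\sum_{j\neq i}1_{a_j<a_i}\,s_{ij}.$$

The limits $X_i=U_i+\sum_{j<i}s_{ij}$ commute and have the same joint spectrum as the $J_i$. Conjugation by permutations permutes the $U_i$. So, with $s_i=s_{i,i+1}$, we have $X_{i+1}=s_iX_is_i+s_i$, and $s_j$ commutes with $X_i$ for $j\ne i-1,i$.

Thus $\lambda$ becomes a module over the degenerate affine Hecke algebra, with formal character $\operatorname{ch}\lambda$. The operators $g^{-1}D_ig$ come from elements of that algebra which do not depend on $\lambda$. Formal characters determine composition factors [K, Theorem 5.3.1], and (b) follows.

**2.3.** To simplify notation we assume that all $k(a)$ are congruent modulo $\mathbf Z$. In general the constructions below are made in each congruence class separately, and one takes tensor products. After translating all contents, we may suppose that the $k(a)$ are integers $\ge n$.

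We encode $\lambda$ by its *columns*
$$B_a=\{\lambda^a_j+k(a)-j+1;\ j\in[1,k(a)]\}.$$
Adding a box of content $x$ to $\lambda^a$ replaces $x$ by $x+1$ in $B_a$. Let $f_x^{(r)}\lambda$ be the sum of all results of doing this in $r$ different columns. A *monomial* is a product of such operators applied to the empty multipartition.

By Pieri's rule, $f_x^{(r)}$ is obtained by inducing from $G(m,1,n-r)\times S_r$, with the character $s_{ij}\mapsto1$ of $S_r$, and keeping the part with the appropriate contents. This character is cellular, since $\sum_{i<j}s_{ij}$ separates it from the other irreducibles. By 1.5(a) and 2.2(a):

(a) *Every monomial is a sum of cellular representations.*

The monomials span the irreducible highest weight submodule of $\bigotimes_a\Lambda^{k(a)}\mathbf C^N$ for $\mathfrak{gl}_N$, with $N$ large. Let $\nu$ be its dimension in degree $n$. Arrange the columns by decreasing length, each increasing downwards. Then $\nu$ is the number of $\lambda$ for which this array is semistandard. By 2.2(b) and 1.4(a):

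(b) *There are at most $\nu$ cellular representations.*

**2.4.** *Row $i$* of the array is the multiset of the $i$-th smallest entries of its columns. A *class* is the set of all $\lambda$ with given rows. Put
$$\sigma(\lambda)=\sum_ii\cdot(\text{sum of row }i).$$

For a class $C$ and $x\ge i$, let $n_{i,x}$ be the number of entries $>x$ in row $i$. We define a monomial $A_C$ in stages, taking $i$ in decreasing order. At stage $i$ we apply $f_i^{(n_{i,i})}$, then $f_{i+1}^{(n_{i,i+1})}$, and so on. Then
$$A_C=\sum_{\lambda\in C}\lambda+\text{terms with larger }\sigma.\tag{a}$$

Indeed, at stage $i$ only entries in rows $\ge i$ can move, and each move raises $\sigma$ by the index of its row. So every term has $\sigma\ge\sigma(C)$. Equality means that all moves of stage $i$ are in row $i$, and then the term lies in $C$. Conversely, $\lambda\in C$ determines these moves. They are permitted because the columns of $\lambda$ increase strictly.

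**2.5.** We deduce:

(a) *The cellular representations are indexed by the classes. The one indexed by $C$, denoted $\gamma_C$, occurs once in $A_C$ and has the form 2.4(a).*

Choose a cellular summand $\gamma_C$ of $A_C$ which meets $C$. It occurs once, and its constituents with least $\sigma$ lie in $C$. Hence the $\gamma_C$ are distinct. Distinct semistandard arrays lie in distinct classes. By 2.3(b), the $\gamma_C$ are therefore all the cellular representations, and each class contains a semistandard array. Any summand of $A_C$ meeting $C$ has its constituents of least $\sigma$ in $C$, so it equals $\gamma_C$. This proves (a).

## 3. The groups $G(m,e,n)$

**3.1.** Let $W=G(m,e,n)$ and $\tilde W=G(m,1,n)$, so that $\tilde W/W=\mathbf Z/e$. In this section $c$ is assumed $\tilde W$-invariant. This is automatic unless $n=2$ and $e$ is even; for that case see 4.2.

We have $k(a+m/e)=k(a)$. A *twist* of $\lambda$ is its product with a character of $\tilde W/W$; it shifts the index $a$ by a multiple of $m/e$. By Clifford theory, $\operatorname{Res}\lambda$ is a sum of distinct conjugate irreducibles. Their number is the number of twisting characters which fix $\lambda$.

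Until 3.5 we assume that $n\ge2$ and that $c$ is nonzero on transpositions. Classes and $\sigma$ are invariant under twists.

**3.2.** Let $C$ be a class, and let $g$ be the greatest common divisor of $e$ and the $n_{i,x}$. Let $\Gamma_C$ be the set of cellular representations of $W$ which induce to $\gamma_C$. It is a $\mathbf Z/e$-orbit. We prove:

(a) *$|\Gamma_C|$ divides $g$.*

Let $r_1,r_2,\dots$ be the nonzero exponents in $A_C$, in the order of application. Repeat the inductions of 2.3 inside $W$, using the parabolic subgroups $G(m,e,n')\times S_{r_j}$. This gives a sum $A'$ of cellular representations of $W$ which induces to $A_C$.

Let $\tau_j\in\tilde W$ multiply by $\zeta$ the $r_j$ coordinates added at step $j$. It centralizes the parabolic subgroup used at that step and normalizes the later ones. So it fixes $A'$. Since $\gamma_C$ occurs once in $A_C$, exactly one member of $\Gamma_C$ occurs in $A'$. This member is fixed by every $\tau_j$, and the image of $\tau_j$ in $\mathbf Z/e$ is $r_j$. This proves (a).

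The row lengths and the $n_{i,x}$ are divisible by $g$. So the semistandard array in $C$ consists of groups of $g$ equal columns. Permuting columns of equal length, we find $\lambda\in C$ with $B_{a+m/g}=B_a$ for all $a$. Its restriction has at least $g$ constituents.

For $\gamma\in\Gamma_C$ we have $\langle\operatorname{Res}\lambda,\gamma\rangle=1$. Let $E_\gamma$ be the unique constituent of $\operatorname{Res}\lambda$ occurring in $\gamma$. The map $\gamma\mapsto E_\gamma$ is equivariant, hence onto the set of constituents, hence bijective by (a). By 2.5(a), any other pivot occurring in $\gamma$ has larger $\sigma$. We obtain:

(b) *$|\Gamma_C|=g$, and the $E_\gamma$ form a system of pivots.*

If $g=1$, the same argument allows us to use any $\lambda\in C$.

**3.3.** Two columns are *nested* if one contains the other. A *switch* exchanges an element of $B_a-B_{a'}$ with an element of $B_{a'}-B_a$. By Ryser's theorem [R], two multipartitions have the same contents if and only if they are connected by switches.

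Put $N_a(x)=|[1,x]-B_a|$. Row $i$ has $\#\{a;\,x-N_a(x)\ge i\}$ entries $\le x$. So the class of $\lambda$ is determined by the multisets $\{N_a(x)\}_a$.

By the usual formula for fake degrees, moving $x$ to $x+1$ in $B_a$ raises $b$ by $mN_a(x)+a^*$. Here $N_a(x)$ is taken before the move, and $a^*\in[0,m-1]$ depends only on $a$. We prove:

(a) *Assume that $\lambda$ has minimal $b$ among the multipartitions with its contents, and that $B_a,B_{a'}$ are not nested. Then the two smallest elements of their symmetric difference lie in different columns. Switching them preserves the class.*

Suppose that both lie in $B_{a'}$. Let $y$ be the smallest element of $B_a-B_{a'}$, and let $x$ be the preceding element of the symmetric difference. On $[x,y-1]$ we have $N_a-N_{a'}\ge2$. Switching $x,y$ lowers $N_a$ and raises $N_{a'}$ by $1$ on this interval. Each point of the interval changes $b$ by
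$$-m(N_a-N_{a'}-1)+a'^*-a^*<0,$$
a contradiction.

So the two smallest elements $x<y$ lie in different columns. Then $|N_a-N_{a'}|=1$ on $[x,y-1]$, and the switch exchanges these two values there. This proves (a).

**3.4.** We now make the system good. The families of $\tilde W$ are the sets of multipartitions with given contents [M]. The irreducibles of $W$ below such a set form one $\tilde W/W$-orbit of families [Be].

Suppose that a special $E$ is a pivot for the class $C$. Choose $\lambda$ above $E$ with $b(\lambda)=b(E)$. Then $\lambda\in C$, and $\lambda$ has minimal $b$ in its family. If all pairs of columns are nested, $\lambda$ is alone in its family. Then $\gamma_C=\lambda$ and $E$ is cellular.

Otherwise let $\lambda'$ be obtained by a switch in columns $a,a'$. The number of families of $W$ below the family of $\lambda$ divides the number of constituents of $\operatorname{Res}\lambda$, and also that of $\operatorname{Res}\lambda'$. Suppose that a prime $p$ divides it. Then the twist of order $p$ fixes both $\lambda$ and $\lambda'$, so it preserves $\{a,a'\}$. This forces $B_a=B_{a'}$, which is false.

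Hence there is one such family, and its special member $E$ is $\tilde W$-stable. So $g=1$. If some member of $C$ is not a twist of $\lambda$, we use its restriction as pivot in place of $E$.

It remains to consider the case where $C$ consists of twists of $\lambda$. Twists have the same multiset of columns. So by 3.3(a), any two non-nested columns of $\lambda$ differ in just one element each. Every switch is then a transposition of two columns of equal length, and this remains true after switching. By Ryser's theorem the family of $\lambda$ is $C$. Hence the family of $E$ is $\{E\}$, and $E$ is cellular.

**3.5.** Assume finally that $n=1$ or that $c$ vanishes on transpositions. Then $D_i=k(a_i)$. For both $W$ and $\tilde W$, the set $\mathcal Y$ is indexed by multisets of values of $k$, and each irreducible occurs in exactly one cellular representation.

Fix such a multiset, containing each value $\kappa$ with multiplicity $n_\kappa$. For each $\kappa$, place $n_\kappa$ boxes in a single row or a single column of one $\lambda^a$ with $k(a)=\kappa$. The resulting $\lambda$ have multiplicity one, and so do their restrictions, which are therefore irreducible.

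If two of these $\lambda$ are not twists of each other, one of them gives a non-special pivot. Otherwise all $n_\kappa\le1$, since twists preserve the multiset of partitions. Then every constituent has the above form, and the cellular representation of $W$ is irreducible.

## 4. Groups of rank two

**4.1.** In this section $\dim V=2$. We prove:

(a) *For each $Y$ there is an irreducible $E_Y$ with $\langle E_Y,\gamma_{Y'}\rangle=\delta_{Y,Y'}$ for all $Y'$.*

The double dual of $M_Y$ over $\mathbf C[V]^W$ is a graded $H$-submodule of $L_Y$. It is reflexive of dimension two, hence Cohen–Macaulay, hence free over $\mathbf C[V]$. Its lowest component is killed by the $\xi_y$. For an irreducible $E$ in that component, $\Delta(E)$ therefore embeds in $L_Y$. This proves (a).

We shall prove the following in the cases not covered by §3.

(b) *If $\gamma_Y$ is reducible, it has a constituent of multiplicity one other than $E_Y$.*

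This gives a good system. Start with the pivots $E_Y$. In each family at most one of them is special. If its $\gamma_Y$ is reducible, replace it by the constituent in (b), and put $\gamma_Y$ first in the order.

**4.2.** Let $W=G(m,e,2)$ with $c$ not $G(m,1,2)$-invariant. Irreducibles have dimension at most $2$. If (b) fails, some $E$ of dimension $2$ has multiplicity $2$ in $\gamma_Y$. Then each $D_y(v)$ has a single eigenvalue on $E$. Taking residues, the same is true of $c_ss$ for each non-diagonal reflection $s$. But $s$ has trace $0$ on $E$, so $c_s=0$. Thus $c$ is invariant, a contradiction.

**4.3.** Let $W$ be one of $G_4,\dots,G_{22}$. It lies in a group $\tilde W\in\{G_7,G_{11},G_{19}\}$ with $\tilde W=ZW$, where $Z$ is the group of scalars in $\tilde W$. Extend $c$ by zero. Irreducibles of $\tilde W$ restrict irreducibly, and two have the same restriction exactly when they are twists by a character of $\tilde W/W$. The components of $\Sigma$ are stable under scalars, so $\mathcal Y$ is the same for both groups.

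The polyhedral group $\tilde W/Z$ has order $N=12,24$ or $60$. There are three orbits of reflecting lines. Their pointwise stabilizers $C_1,C_2,C_3$ have orders
$$(p_1,p_2,p_3)=(2,3,3),\quad(2,3,4)\quad\text{or}\quad(2,3,5).$$
The $i$-th orbit has $N/p_i$ lines, and $\sum N/p_i=N+2$. The group $W$ contains some $C_i$. Otherwise it would be generated by squares of reflections of order $4$, and would not map onto $\tilde W/Z$.

Let $\Lambda$ be the lattice of integer vectors $\beta=(\beta_{ij})$, with $i\in[1,3]$ and $j\in\mathbf Z/p_i$, for which $r(\beta)=\sum_j\beta_{ij}$ is independent of $i$. The form
$$(\beta,\beta')=\sum_{i,j}\beta_{ij}\beta'_{ij}-r(\beta)r(\beta')$$
is positive definite, since $\sum1/p_i>1$. It makes $\Lambda$ the root lattice of type $E_6$, $E_7$ or $E_8$. For $E\in\operatorname{Irr}\tilde W$ let $\beta_{ij}(E)$ be the multiplicity in $E$ of the $j$-th character of $C_i$.

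(a) *The $\beta(E)$ are exactly the roots with $r>0$.*

Indeed, by Kac's theorem for weighted projective lines [CB], these roots are the types of the indecomposable $\tilde W/Z$-equivariant vector bundles on $\mathbf P(V)$. The Harder–Narasimhan filtration splits equivariantly, so these bundles are the $E\otimes\mathcal O(l)$ on which $Z$ acts trivially. The group $C_i$ acts trivially on the fibre of $\mathcal O(l)$ at its reflecting line. This gives (a).

**4.4.** Let $k_{ij}$ be the value of $\sum_{s\in C_i-\{1\}}c_ss$ on the $j$-th character, and put $n_{i,k}=\#\{j;k_{ij}=k\}$. Let $\mathfrak S$ be the group which permutes the indices $j$, separately for each $i$, preserving the $k_{ij}$. Let $\bar\beta$ be the average of $\beta$ over $\mathfrak S$.

Take coordinates $(x,x')$ in which $C_i$ scales $x$ and fixes $x'$. Consider $T(x)=xD_{\partial/\partial x}(x,1)$ on a representation. It is holomorphic at $0$. By equivariance, its block from the $j'$-th to the $j$-th eigenspace of $C_i$ involves only powers $x^l$ with $l\equiv j-j'$ modulo $p_i$.

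Conjugate by the operator which is $x^j$ on the $j$-th eigenspace, $j\in[0,p_i-1]$. The result is holomorphic in $x^{p_i}$. At $0$ it is block triangular with scalar diagonal blocks $k_{ij}$. So every eigenvalue $\theta$ of $T(x)$ satisfies $\prod_j(\theta-k_{ij})=O(x^{p_i})$. For some $k$ we therefore have
$$\theta=k+O(|x|^{p_i/n_{i,k}}).\tag{a}$$

Let $r(Y)$ be the number of branches $\eta$ of $Y$ over a general point, and let $\mu_{i,k}(Y)$ be the number of them with limit $k$ in (a). Define $\bar\beta(Y)_{ij}=\mu_{i,k}(Y)/n_{i,k}$, where $k=k_{ij}$. Then
$$\bar\beta(E)=\sum_Y\langle E,\gamma_Y\rangle\bar\beta(Y).$$
The number $\kappa(Y)=\eta(v)$ is constant on $Y$. It is the scalar by which $D_v(v)=\sum c_ss$ acts on the constituents of $\gamma_Y$. We prove:

(b) *For fixed $\kappa$, the $\bar\beta(Y)$ with $\kappa(Y)=\kappa$ are linearly independent.*

Let $Y\ne Y'$ have the same $\kappa$, and put $r=r(Y)$, $r'=r(Y')$. For branches $\eta,\eta'$ of $Y,Y'$ we have $\eta-\eta'=\phi\cdot(x\,dx'-x'dx)$, with $\phi$ homogeneous of degree $-2$. The product of all these $\phi$ is a nonzero regular function on $V^\circ$, of degree $-2rr'$. By (a), its order along a line of the $i$-th orbit is at least
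$$-rr'+p_i\sum_k\mu_{i,k}(Y)\mu_{i,k}(Y')/n_{i,k}.$$

The sum of these orders over the $N+2$ lines is at most the degree. This inequality says $(\bar\beta(Y),\bar\beta(Y'))\le0$. Vectors in the half-space $r>0$ with pairwise nonpositive products are linearly independent, so (b) holds.

The trace of $\sum c_ss$ on $E$ is a linear function of $\bar\beta(E)$. Using 4.1(a), 4.3(a) and (b), we obtain:

(c) *Let $\beta$ be a root with $r(\beta)>0$ and $\bar\beta=\sum_{\kappa(Y)=\kappa}l_Y\bar\beta(Y)$. Then $\beta=\beta(E)$ for an irreducible $E$ with $\langle E,\gamma_Y\rangle=l_Y$.*

**4.5.** We now prove 4.1(b). Assume that $E_Y$ is the only constituent of $\gamma_Y$ of multiplicity one. Extend each $E_{Y'}$ to $\tilde W$, and put $\alpha=\beta(E_Y)$. By 4.4(c), every root as there with $l_Y=1$ is a twist of $\alpha$. In particular the orbit $\mathfrak S\alpha$ consists of twists. We claim:

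(a) *$(\alpha,\alpha')\ge0$ for every twist $\alpha'$ of $\alpha$.*

A twist rotates each vector $(\alpha_{ij})_j$, preserving the $k_{ij}$. The rotation is trivial when $C_i\subset W$, hence for at least one $i$.

Fix $i$. The rotations preserving the $k_{ij}$ act freely on each nonempty set $\{j;k_{ij}=k\}$,  so their number is at most each nonzero $n_{i,k}$. On such a set the $\alpha_{ij}$ differ by at most $1$, since their differences are products of non-proportional roots. So the $\mathfrak S$-orbit of $(\alpha_{ij})_j$ has $\prod_k\binom{n_{i,k}}{h_k}$ elements, where $h_k$ counts the maximal entries on the set.

This number is at most each nonzero $n_{i,k}$. Hence at most one factor exceeds $1$, and for it $h_k\in\{1,n_{i,k}-1\}$. Thus $\sum_j(\alpha_{ij}-\alpha'_{ij})^2\le2$. Summing over $i$ gives $(\alpha-\alpha',\alpha-\alpha')\le4$, which is (a).

Suppose now that $\langle E,\gamma_Y\rangle\ge2$ for an irreducible $E$ of $\tilde W$. The vector
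$$\beta(E)-\sum_{Y'}\langle E,\gamma_{Y'}\rangle\beta(E_{Y'})$$
has average zero. It is therefore a sum of roots of average zero, namely differences of coordinate vectors. This writes $\beta(E)$ as a sum of roots, of which at least two are the terms $\alpha$ coming from $Y$.

Repeatedly remove a term which has positive product with the current sum. As long as a term coming from $Y$ remains, the sum has $r>0$ and stays a root. At the step where the number of these terms drops from two to one, we pass from a root $\alpha'+\alpha$ to a root $\alpha'$. Then $\alpha'$ is a twist of $\alpha$ and $(\alpha,\alpha')=-1$, contradicting (a).

Hence $\gamma_Y=E_Y$, and 4.1(b) is proved.

## 5. Exceptional Coxeter groups

**5.1.** For $E_6,E_7,E_8$, and for $F_4$ with equal parameters, Theorem 0.4 is given by the matrices in [L19, §3].

For $F_4$ with unequal parameters we use the list in [L03, 22.27], as corrected in [G1]. A family with more than one member has three constructible representations, of one of two shapes:
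$$E_1+E_2,\quad E_2+E_3,\quad E_3+E_4,$$
$$6_1+12_1+16_1,\quad 6_2+12_1+16_1,\quad 4_1+16_1.$$
In the first case, take as pivot the constituent whose index is farther from that of the special representation. In the second case $12_1$ is special, and we take $6_1,6_2,4_1$.

**5.2.** For $H_3$ and $H_4$, all families but one have a single constructible representation, which is irreducible or a sum of two distinct irreducibles. The remaining family, in $H_4$, has three constructible representations, carried by $6$, $8$ and $10$ left cells [A], [AL]. It contains irreducibles of dimensions $6$, $8$ and $10$.

Comparing multiplicities in the regular representation shows that each of these irreducibles occurs once in the corresponding constructible representation, and not in the other two. They are good pivots, since the special representation has dimension $24$.

This completes the proof of Theorem 0.4.

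## 6. Proof of Theorem 0.7

**6.1.** Outside type $D$ we keep the basis of [L19]. In types $B,C$, tensoring with $\operatorname{sgn}$ reverses the order of the single entries of a symbol. This preserves the basis [L19, 2.6].

For the other families which are not bad, we use the tables in [L19, §3].

- If $|F|\le3$, the basis consists of the special and constructible representations.
- If $|F|=5$, the one further element is the sum of $E_F$ and the only irreducible having multiplicity $2$ in a constructible representation.
- If $|F|=17$, the members of $F$ have distinct dimensions, so $\otimes\operatorname{sgn}$ fixes each of them.

In each case the required equality follows.

**6.2.** Let $W$ be of type $D$ and $|F|>1$. We recall the description in [L84, 4.6] and [L19, 2.8].

For some $k\ge2$, $F$ is the set of sequences in $\{\pm1\}^{2k}$ with sum zero, taken up to a global sign. The alternating sequence is special, and $\otimes\operatorname{sgn}$ reverses sequences. Recording where a sequence differs from the alternating one embeds $F$ in the $\mathbf F_2$-space $U$ of even subsets of $[1,2k]$ modulo complement. Let $U^\delta$ be spanned by the $e_i=\{i,i+1\}$ with $i\equiv\delta$ modulo $2$. Then $\mathcal G_F=U^\delta$ for one value of $\delta$.

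For a noncrossing perfect matching $M$ of $[1,2k]$, let $X_M\subset U$ be the span of its arcs. The constructible representations are the indicator functions of the $X_M$. We have $X_M=X_M^0\oplus X_M^1$, where $X_M^\epsilon$ is spanned by the segments $[a,b]$ of the arcs $a<b$ with $a\equiv\epsilon$.

The subgroups allowed in [L19] are the $X_M^\delta$. For $X_M^\delta\subset X_{M'}^\delta$, the corresponding element $S_{H,H'}$ is the indicator function of $X_M^\delta\oplus X_{M'}^{1-\delta}$.

For $k=3$, the basis of [L19] contains the line through $e_1$ but not the line through $e_5$. This gives the failure in $D_9$ mentioned in 0.6.

**6.3.** An arc is *outer* if it lies under no other arc. Consider pairs $\pi$ consisting of a matching $M$ and a division of its outer arcs into groups of consecutive arcs. Let $X_\pi\subset X_M$ be spanned by the non-outer arcs and by the sum of the arcs in each group.

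The collection of the $X_\pi$ is stable under reversal. It contains every $X_M$. It also contains $0$, obtained when all arcs are outer and form one group. We prove:

(a) *The indicator functions of the $X_\pi$ form a unitriangular basis of $\mathcal K_F$.*

Let $h$ be the path of partial sums of a sequence in $F$. The Dyck path $|h|$ determines a matching $M$, whose outer arcs are the excursions of $h$ from zero. Group these into maximal runs of equal sign. This is a bijection from $F$ to the set of pairs $\pi$, and the sequence lies in its own $X_\pi$.

Any sequence in $X_\pi$ has opposite signs at the two ends of each arc. So its path $h'$ satisfies $|h'|\le|h|$. If equality holds everywhere, it has the same matching, and its groups are unions of groups of $\pi$. Ordering first by $\sum|h|$ and then by the number of groups proves (a).

**6.4.** It remains to express $X_\pi$ by a pair of subgroups. In each group of outer arcs $(a_1,b_1),\dots,(a_r,b_r)$, replace these arcs by
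$$(a_1,b_r),\ (b_1,a_2),\ \dots,\ (b_{r-1},a_r).$$
This gives a noncrossing matching $M'$.

The space $X_\pi$ is spanned by the segments of the non-outer arcs of $M$ and the segments $[a_1,b_r]$ of the groups. The $a_i$ are odd and the $b_i$ are even, so
$$X_\pi=X_M^0\oplus X_{M'}^1.$$
Since $X_\pi$ lies in both $X_M$ and $X_{M'}$, we have $X_M^0\subset X_{M'}^0$ and $X_{M'}^1\subset X_M^1$. For either value of $\delta$, the indicator function of $X_\pi$ is therefore an allowed $S_{H,H'}$. We take these pairs for $\Theta_F$. This proves the first assertion of Theorem 0.7.

**6.5.** Let $F$ be bad. If $|F|=2$, then $E_F\otimes\operatorname{sgn}$ is irreducible and not special, whereas every $S_{H,H'}$ involves the special representation.

In type $G_2$, only four of the five pairs in [L19, 3.10] give representations of $W$, so the basis is forced. Tensoring with $\operatorname{sgn}$ exchanges $(1,r)$ and $(g_3,1)$. It takes the basis element $(1,1)+(1,r)$ outside the basis.

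In type $F_4$, the set $\Theta_F$ must contain $11$ of the $13$ orbits of pairs in [L19, 3.10]. So it contains one of $(1,H_{31})$, $(1,H_{22})$, $(1,H_{211})$. The corresponding representation involves $9_3$ but not $16_1$. Its product with $\operatorname{sgn}$ involves $9_2$ but not $16_1$. By [L19, 3.7], none of the eleven tabulated elements has this property, and the two remaining pairs do not involve $9_2$. This completes the proof.
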